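\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\coll}{\mathrm{Col}}
\newcommand{\tw}{\mathrm{Tw}}
\newcommand{\pl}{\mathrm{Pl}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\nrm}[1]{\|#1\|}

\begin{document}

\title[Unconditional sequences at $\aleph_\om$]{Unconditional basic
sequences at density $\aleph_\om$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}.
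Primary 46B15, 03E35; Secondary 03E02, 03E55, 46B26.}
\footnotetext[2]{\textit{Key words}: unconditional basic sequence,
partition property, infinite game, strongly compact cardinal.}

\begin{abstract}
Dodos, Lopez-Abad and Todorcevic proved it relatively consistent with
GCH that all Banach spaces of density at least $\aleph_\om$ contain
unconditional basic sequences. We give a short, self-contained proof.
It yields suppression constant $1$ in every such space, and it does not
require GCH in the ground model.
\end{abstract}

\maketitle


\section{Introduction}

This note is about the question of how large a Banach space has to be
before its size alone produces an infinite unconditional basic
sequence. Following \cite{DLT}, write $\mathfrak{nc}$ for the least
density from which on this happens. J. Ketonen \cite{Ke} bounded
$\mathfrak{nc}$ from above by the $\om$-Erd\H{o}s cardinal, and a
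construction of S. A. Argyros and A. Tolias \cite{AT} gives
$\mathfrak{nc}>2^{\aleph_0}$. P. Dodos, J. Lopez-Abad and
S. Todorcevic showed that $\mathfrak{nc}$ need not be a large cardinal.

\begin{thm}[\cite{DLT}]\label{old}
If the existence of infinitely many strongly compact cardinals is
consistent, then so is $\mathfrak{nc}\leq\exp_\om(\aleph_0)$. If their
existence is consistent with GCH, then so is
$\mathfrak{nc}\leq\aleph_\om$.
\end{thm}

Here $\exp_\om(\aleph_0)=\beth_\om$. The sequences found in \cite{DLT}
are $(1+\varepsilon)$-unconditional, and $1$-unconditional if the space
does not contain $\ell_1$. We shall prove the following form of the
theorem, which includes all these assertions.

\begin{thm}\label{main}
Assume that there are infinitely many strongly compact cardinals. Then
there is a forcing extension in which $\exp_\om(\aleph_0)=\aleph_\om$
and every Banach space of density at least $\aleph_\om$ contains a
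$1$-unconditional basic sequence. The same holds in an inner model of
this extension which satisfies ZFC and GCH.
\end{thm}

As in \cite{DLT}, there is a consequence for quotients.

\begin{cor}\label{quot}
In both models, every Banach space of density at least $\aleph_\om$ has
an infinite-dimensional separable quotient with an unconditional basis.
\end{cor}

The proof in \cite{DLT}, which is the only earlier one known to us, has
two parts. The first establishes S. Shelah's polarized partition
relation $\pl_2$ (see \cite{Sh}, \cite{Mi} and \S 6). To this end one
constructs ideals in L\'evy collapse extensions and shows, by means of
a normal measure and of roots of sequences of conditions, that their
positive sets have suitably closed dense subfamilies. The second part
colors finite sequences of vectors by their unconditionality constants.
It excludes the unwanted homogeneous colors using Rosenthal's $\ell_1$
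theorem and a multi-dimensional form of Odell's Schreier
unconditionality theorem, and it treats spaces containing $\ell_1$ by
James' distortion theorem.

Two changes make all of these tools unnecessary. First, we color by the
values of norming functionals. Then no color is unwanted, and all we
need is a sequence of pairs of ordinals such that the coloring cannot
tell the two members of any pair apart. The analysis reduces to the
Hahn--Banach theorem. Second, we find these pairs in the ground model,
together with one condition forcing that they work. This is done with a
game in which the colors of a pair are announced first, while the pair
and the condition are chosen at the very end. So no ideal or ultrafilter
has to be carried into a generic extension.

Several ingredients are borrowed. Applying strong compactness to the
filter generated by the solution sets of colorings is Shelah's idea. It
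is used in \cite{DLT}, as are conditions indexed by the points of a
measure space and the elimination of coordinates from the top down.
Norming functionals are used in \cite[\S 4.2]{DLT} for long weakly null
sequences (see also \cite[\S 6]{LT}). We apply that argument to
differences of arbitrary vectors; passing to differences is a standard
device, used in \cite[\S 4.1]{DLT}, and the use of partition properties
in this problem starts with \cite{Ke}. Our game is a variant of the
familiar ideal and cut-and-choose games \cite{GJM}, \cite{Je1}.


\section{Preliminaries}

Banach spaces are real. (For complex spaces, use Gaussian rationals in
the proof of Theorem \ref{banach}.) As in \cite{DLT}, unconditionality
constants are suppression constants. Thus, a sequence $(y_n)$ of
non-zero vectors is \emph{$1$-unconditional} if deleting terms from a
finite sum $\sum a_ny_n$ never increases its norm. Such a sequence is an
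unconditional basic sequence.

By $\theta^{<\om}$ we denote the set of finite sequences of ordinals
below $\theta$. Concatenation is written as juxtaposition, and an
ordinal is identified with the corresponding sequence of length one.
The facts recalled below are textbook material; see \cite{Je2},
\cite{Ku}.

\subsection{Strongly Compact Cardinals}

A regular uncountable cardinal $\ka$ is \emph{strongly compact} if, on
any set, each proper $\ka$-complete filter is contained in a
$\ka$-complete ultrafilter. Such a cardinal is inaccessible.

\subsection{Closed Forcing and Collapses}

Stronger conditions are smaller. A poset is \emph{$\la$-closed} if its
decreasing sequences of length less than $\la$ have lower bounds;
\emph{$\sigma$-closed} means $\aleph_1$-closed. This property passes to
products with full support. A $\la$-closed poset adds no subsets to a
set of size less than $\la$.

Let $\la$ be regular. For $\theta\geq\la$, the poset
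$\coll(\la,\theta)$ is $\la$-closed, has size $\theta^{<\la}$ and adds
a map from $\la$ onto $\theta$. For an inaccessible $\ka>\la$, the
L\'evy collapse $\coll(\la,{<}\ka)$ is $\la$-closed, has size $\ka$ and
adds maps from $\la$ onto all non-zero ordinals below $\ka$. It is
$\ka$-cc, and so is its product with any poset of size less than $\ka$.

\begin{fact}\label{product}
Let $\theta$ be an infinite cardinal, $A$ a poset of size at most
$\theta$ and $B$ a $\theta^+$-closed poset. Let $G\times H$ be generic
for $A\times B$ over $V$.
\begin{enumerate}
\item[(a)] If $|Z|\leq\theta$ in $V$, then every $S\subseteq Z$ in
$V[G\times H]$ has the form
$\{z:(a,z)\in\tau\text{ for some }a\in G\}$, where
$\tau\subseteq A\times Z$ is in $V$.
\item[(b)] If $\theta$ is inaccessible and $A$ is $\theta$-cc, then in
$V[G\times H]$ every $\mu<\theta$ has at most $\theta$ subsets, and
$(\theta^+)^V$ is a cardinal.
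\end{enumerate}
\end{fact}

\begin{proof}
(a) Take an $A$-name $\dot S\in V[H]$ for $S$. The set
$\tau=\{(a,z):a\Vdash z\in\dot S\}$ is in $V[H]$, and so, by closure,
in $V$. (b) By (a) it suffices to check this in $V[G]$. There are at
most $\theta^{<\theta}=\theta$ nice $A$-names for subsets of $\mu$, and
$A$ preserves all cardinals from $\theta$ on.
\end{proof}


\section{A partition property for pairs}

The following ``twin property'' is all that the application to Banach
spaces requires.

\begin{defn}\label{twins}
Let $c$ be a function on $\ka^{<\om}$. A sequence of pairs
$x_n=(\al_n,\be_n)$ $(n\in\om)$ with $\al_n<\be_n<\ka$ is a
\emph{sequence of twins} for $c$ if, whenever $n\leq N<\om$,
\begin{equation}\label{etwin}
c(x_0\cdots x_{n-1}\,\al_n\,x_{n+1}\cdots x_N)=
c(x_0\cdots x_{n-1}\,\be_n\,x_{n+1}\cdots x_N).
\end{equation}
We write $\tw(\ka)$ if every coloring $c:\ka^{<\om}\to\pw(\om)$ has a
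sequence of twins.
\end{defn}

Each pair will come from one play of a game. Given a poset $Q$, a
condition $p\in Q$, a cardinal $\theta$ and a non-empty set $C$, the
game $\Gamma(Q,p,\theta,C)$ is played in the ground model and has $\om$
rounds. In round $k$, Player I plays a $Q$-name $\dot c_k$ for a map
from $\theta^{<\om}$ to $C$, and Player II answers with a color
$\xi_k\in C$. (Names forced to be equal are identified.) Player II wins
if there are $q\leq p$ and $\al<\be<\theta$ such that, for all $k$,
\begin{equation}\label{ewin}
q\Vdash\ \dot c_k(\al,\be)=\xi_k\ \text{ and }\
\dot c_k(\al)=\dot c_k(\be).
\end{equation}
Strong compactness is used through the next lemma, whose two-paragraph
proof is given in \S 5.

\begin{lem}\label{game}
Let $\ka$ be strongly compact and let $0<|C|<\ka$. Suppose that $Q$ is
$\sigma$-closed and forces $2^{|\mu|}<|\theta|$ for every $\mu<\ka$.
Then Player II has a winning strategy in $\Gamma(Q,p,\theta,C)$ for
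every $p\in Q$.
\end{lem}

For the rest of the section fix strongly compact cardinals
$\ka_0<\ka_1<\cdots$, and let $\ka$ be their supremum. Put
$\theta_0=\aleph_0$ and $\theta_{n+1}=2^{\ka_n}$. These cardinals, and
the successors $\theta_n^+$ and $\ka_n^+$, are always computed in $V$.
Define
\[ Q_n=\coll(\theta_n^+,{<}\ka_n)\times\coll(\ka_n^+,\theta_{n+1}),
\qquad \PP_n=\prod_{m<n}Q_m,\qquad \PP=\prod_{m<\om}Q_m, \]
with full support. Then $|\PP_n|\leq\theta_n$, while $Q_n$ and
$\prod_{m\geq n}Q_m$ are $\theta_n^+$-closed. In particular $\PP$ is
$\sigma$-closed. By Fact \ref{product}(b), $Q_n$ forces
$2^{|\mu|}\leq\ka_n<|\theta_{n+1}|$ for all $\mu<\ka_n$. So Lemma
\ref{game} applies to $\ka_n$, $Q_n$ and $\theta_{n+1}$.

\begin{thm}\label{forcing}
The poset $\PP$ forces $\tw(\ka)$.
\end{thm}

\begin{proof}
The colors in the $n$-th game will be codes for colorings of
$\theta_n^{<\om}$. In $V$, let
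\[ Y_n=\PP_n\times\theta_n^{<\om}\times\om\quad\text{and}\quad
C_n=\pw(Y_n), \]
so that $|Y_n|=\theta_n$ and $|C_n|<\ka_n$. Given a $\PP$-generic filter
$G$, each $\tau\in C_n$ codes the coloring
$\tau^G:\theta_n^{<\om}\to\pw(\om)$ defined by
\[ \tau^G(u)=\{k:(a\rest n,u,k)\in\tau\text{ for some }a\in G\}. \]
By Fact \ref{product}(a), every coloring $\theta_n^{<\om}\to\pw(\om)$
in $V[G]$ has such a code.

A code $\tau\in C_{n+1}$ also determines a $Q_n$-name $\dot c_\tau$ for
a map on $\theta_{n+1}^{<\om}$, namely
\[ \dot c_\tau(v)=\{(a,u,k)\in Y_n:((a,b),uv,k)\in\tau
\text{ for some }b\in\dot g\}, \]
where $\dot g$ names the generic filter of $Q_n$. As $Q_n$ adds no
subsets of $Y_n$, this map takes its values in $C_n$. If $c_\tau$ is
its interpretation by the $n$-th coordinate of $G$, then the two
definitions give
\begin{equation}\label{ecode}
\tau^G(uv)=\big(c_\tau(v)\big)^G(u)\qquad
(u\in\theta_n^{<\om},\ v\in\theta_{n+1}^{<\om}).
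\end{equation}

Now let $\dot c$ be a $\PP$-name for a coloring
$\ka^{<\om}\to\pw(\om)$. Since $\PP$ is $\sigma$-closed, any condition
has an extension $p$ for which there are codes
$\tau_{N,N+1}\in C_{N+1}$ $(N\in\om)$ such that $p$ forces
$\tau_{N,N+1}$ to code $\dot c\rest\theta_{N+1}^{<\om}$. It is enough to
find $q\leq p$ forcing that $\dot c$ has a sequence of twins.

In $V$ we play all the games
$\Gamma_n=\Gamma(Q_n,p(n),\theta_{n+1},C_n)$ side by side, with Player
II following winning strategies. At stage $N=0,1,2,\dots$ we play one
round of each of $\Gamma_N,\Gamma_{N-1},\dots,\Gamma_0$, in this order:
\[ \text{in $\Gamma_n$, Player I plays $\dot c_{\tau_{N,n+1}}$, and
Player II answers $\tau_{N,n}\in C_n$.} \]
Thus the answer in $\Gamma_n$ determines the next move in
$\Gamma_{n-1}$. The game $\Gamma_n$ receives one round at every stage
$N\geq n$, so in the end it is played out and won by Player II. Let
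$q(n)\leq p(n)$ and $\al_n<\be_n<\theta_{n+1}$ witness this. Put
$x_n=(\al_n,\be_n)$ and $q=(q(n))_{n\in\om}$.

Let $G$ be generic with $q\in G$, and let $c$ be the interpretation of
$\dot c$. By \eqref{ewin} and \eqref{ecode}, for all $m\leq N$ and
$u\in\theta_m^{<\om}$ we have
\begin{equation}\label{estep}
\tau_{N,m+1}^G(u\,x_m)=\tau_{N,m}^G(u)\quad\text{and}\quad
\tau_{N,m+1}^G(u\,\al_m)=\tau_{N,m+1}^G(u\,\be_m).
\end{equation}
Fix $n\leq N$ and $\ga\in\{\al_n,\be_n\}$. The entries of
$x_0,\dots,x_{m-1}$ lie below $\theta_m$, and $c$ extends
$\tau_{N,N+1}^G$. So the first equation in \eqref{estep}, applied for
$m=N,\dots,n+1$, yields
\[ c(x_0\cdots x_{n-1}\,\ga\,x_{n+1}\cdots x_N)=
\tau_{N,n+1}^G(x_0\cdots x_{n-1}\,\ga). \]
By the second equation, the right-hand side is the same for both
choices of $\ga$. This is \eqref{etwin}.
\end{proof}

It remains to do the routine cardinal arithmetic.

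\begin{cor}\label{model}
Let $G$ be $\PP$-generic. In $V[G]$ we have $\tw(\aleph_\om)$ and
$2^{\aleph_i}=\aleph_{i+1}$ for all $i\in\om$. Moreover, $V[G]$ has an
inner model of ZFC, GCH and $\tw(\aleph_\om)$.
\end{cor}

\begin{proof}
Let $(\nu_i)$ be the increasing sequence
$\aleph_0,\theta_0^+,\ka_0,\ka_0^+,\theta_1^+,\ka_1,\ka_1^+,\dots$, and
work in $V[G]$. The collapses ensure that $\nu_{i+1}\leq|\nu_i|^+$.
Fact \ref{product}, applied with $A=\PP_n$ for the first estimate and
with $A=\PP_n\times\coll(\theta_n^+,{<}\ka_n)$ for the other two, gives
\[ |\pw(\theta_n)|\leq|(2^{\theta_n})^V|=|\theta_n^+|,\qquad
|\pw(\theta_n^+)|\leq\ka_n,\qquad
|\pw(\ka_n)|\leq|\theta_{n+1}|=|\ka_n^+|. \]
Since $\aleph_0=\theta_0$ and $\ka_n^+\leq\theta_{n+1}$, we get
$2^{|\nu_i|}\leq\nu_{i+1}\leq|\nu_i|^+$ for every $i$. By Cantor's
theorem, $\nu_i=\aleph_i$ and $2^{\aleph_i}=\aleph_{i+1}$. Hence
$\ka=\aleph_\om$, and $\tw(\aleph_\om)$ holds by Theorem \ref{forcing}.

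Choose $R\subseteq\ka\times\ka$ whose sections list all bounded subsets
of $\ka$. The model $L[R]$ contains these sets, so it satisfies
$\ka=\aleph_\om$ and GCH below $\ka$. It satisfies GCH from $\ka$ on by
G\"odel's condensation argument, as it would for any
$R\subseteq\ka\times\ka$. Finally, $\tw(\ka)$ passes to $L[R]$ by
J. Silver's absoluteness argument \cite{Si}. Indeed, for a coloring
$c\in L[R]$, the sequences of twins are the infinite branches of the
tree of finite sequences of pairs that satisfy all applicable instances
of \eqref{etwin}. This tree belongs to $L[R]$ and is ill-founded in
$V[G]$, hence also in $L[R]$.
\end{proof}


\section{Consequences for Banach spaces}

Twins give unconditional sequences directly, with no assumption on the
space.

\begin{thm}\label{banach}
Assume $\tw(\ka)$, and let $(e_\al:\al<\ka)$ be distinct vectors in a
normed space $E$. Then there are $\al_n<\be_n<\ka$ $(n\in\om)$ such that
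the sequence $y_n=e_{\be_n}-e_{\al_n}$ is $1$-unconditional.
\end{thm}

\begin{proof}
For every $y\in E$ fix $f_y\in E^*$ with $\nrm{f_y}\leq1$ and
$f_y(y)=\nrm{y}$. Color a sequence $(\ga_0,\dots,\ga_l)$ by the table of
real numbers
\[ \big(f_{r_0e_{\ga_0}+\cdots+r_le_{\ga_l}}(e_{\ga_i})\ :\
r\in\mathbb{Q}^{l+1},\ i\leq l\big). \]
There are only $2^{\aleph_0}$ possible tables, so this coloring has a
sequence of twins $(\al_n,\be_n)$. The vectors $y_n$ are non-zero.

Let $n\leq N$ and let $y=\sum_{m\leq N,\,m\neq n}a_my_m$ with rational
coefficients. The two sequences in \eqref{etwin} differ only at position
$2n$, and $y$ is represented over both of them by one and the same $r$
with $r_{2n}=0$. Comparing the entries $(r,2n)$ of their tables, we get
$f_y(e_{\al_n})=f_y(e_{\be_n})$, that is, $f_y(y_n)=0$. Hence, for every
scalar $a_n$,
\[ \nrm{y}=f_y(y+a_ny_n)\leq\nrm{y+a_ny_n}. \]
By continuity, the inequality between the norms holds for arbitrary
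coefficients. So deleting one term never increases the norm, and
therefore neither does deleting several.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A space of density at least $\aleph_\om$ has at least $\aleph_\om$
elements. Apply Theorem \ref{banach} in the two models of Corollary
\ref{model}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
We repeat the deduction in \cite{DLT}. The density of $E^*$ is no
smaller than that of $E$, so $E^*$ contains an unconditional basic
sequence. By a known consequence of the work of J. Hagler and
W. B. Johnson \cite{HJ}, any Banach space with such a dual has an
infinite-dimensional separable quotient with an unconditional basis.
\end{proof}


\section{Proof of Lemma \ref{game}}

Let $X$ be the set of all triples $(r,\al,\be)$ with $r\leq p$ and
$\al<\be<\theta$. For each possible move $\dot c$ of Player I, put
\[ T(\dot c)=\{(r,\al,\be)\in X:r\Vdash\dot c(\al)=\dot c(\be)\}. \]
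Fewer than $\ka$ of these sets always have a common point. Indeed, let
names $\dot c_i$ $(i<\mu)$ be given, where $\mu<\ka$; we may assume that
$\mu$ is infinite and $\mu\geq|C|$. In any extension by $Q$, the map
$\al\mapsto(c_i(\al))_{i<\mu}$ on $\theta$ takes at most
$2^{|\mu|}<|\theta|$ values. So there are $\al<\be<\theta$ and $r\leq p$
forcing that $\al$ and $\be$ have the same image. By strong compactness,
all the sets $T(\dot c)$ therefore belong to a single $\ka$-complete
ultrafilter $\uuu$ on $X$.

Player II maintains, for every $z=(r,\al,\be)\in X$, a decreasing
sequence of conditions starting with $r_0(z)=r$. When Player I plays
$\dot c_k$, Player II picks for each $z=(r,\al,\be)$ a condition
$r_{k+1}(z)\leq r_k(z)$ deciding $\dot c_k(\al,\be)$. As $|C|<\ka$, the
decided value is constant on some $A_k\in\uuu$. This value is the answer
$\xi_k$. When the play is over, the countable completeness of $\uuu$
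provides a point
\[ z=(r,\al,\be)\in\bigcap_{k\in\om}\big(A_k\cap T(\dot c_k)\big). \]
Since $Q$ is $\sigma$-closed, the conditions $r_k(z)$ have a lower bound
$q$. Then $q$, $\al$ and $\be$ satisfy \eqref{ewin} for all $k$. \qed


\section{Concluding remarks}

We end by relating $\tw(\ka)$ to the principle $\pl_2(\ka)$ of
\cite{DLT}. The latter says that if $d$ colors the finite sequences of
two-element subsets of $\ka$ with countably many colors, then there are
disjoint infinite sets $Z_n\subseteq\ka$ such that $d$ is constant on
$\prod_{n\leq M}[Z_n]^2$ for each $M$. The next observation is not
needed for Theorem \ref{main}.

\begin{prop}\label{compare}
$\pl_2(\ka)$ implies $\tw(\ka)$.
\end{prop}

\begin{proof}
Identify two-element sets with increasing pairs. Given
$c:\ka^{<\om}\to\pw(\om)$, let $d(x_0,\dots,x_M)$ be the finite table
\[ \big(M\cap c(x_0\cdots x_{n-1}\,(\min x_n)\,x_{n+1}\cdots x_N)\ :\
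n\leq N\leq M\big). \]
Take sets $Z_n$ for $d$, pick $\al_n<\be_n<\ga_n$ in $Z_n$, and put
$x_n=(\al_n,\be_n)$. Replacing $x_n$ by $(\be_n,\ga_n)$ does not change
$d(x_0,\dots,x_M)$. So the two sides of \eqref{etwin} agree below every
$M\geq N$, and hence they are equal.
\end{proof}

Together with Theorem \ref{banach}, this recovers the ZFC result of
\cite[\S 4]{DLT} that, under $\pl_2(\ka)$, Banach spaces of density
$\ka$ not containing $\ell_1$ have $1$-unconditional basic sequences. It
also shows that the hypothesis about $\ell_1$ can be dropped.

Our argument bypasses Shelah's relation $\pl_2(\aleph_\om)$ and does not
reprove its consistency. Nor does it concern the separate result of
\cite{DLT} that one measurable cardinal suffices in the case of weakly
null sequences of length $\aleph_\om$. We do not know whether one
measurable cardinal suffices for the consistency of $\tw(\aleph_\om)$.


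\end{document}
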